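# Onset of the dynamic instabilities of static domain patterns in a reaction-diffusion system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how slow the inhibitor must be in order to destabilize a static pattern of arbitrary shape in the two-dimensional cubic activator-inhibitor model. Let $\epsilon$ and $\alpha$ be the ratios of the length scales and of the time scales of the activator and the inhibitor. We prove that, away from the Turing point, every pattern that is stable with an instantaneous inhibitor remains linearly stable for $\alpha>C\epsilon^{4/3}\ln^2(1/\epsilon)$. The exponent is optimal: we construct stable stripes that have acquired an oscillatory instability at some $\alpha>\epsilon^{4/3}/6$. If the Turing point is included, the threshold is $(2+o(1))\epsilon$. The proofs treat the full equations, are uniform in the size of the system, and assume nothing about the geometry of the domains.

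## I. INTRODUCTION

Spots, stripes and labyrinths with sharp walls appear in many physical and chemical systems driven far from equilibrium [1,2]. In activator-inhibitor systems such patterns may rest, pulsate or travel, depending on how quickly the inhibitor follows the walls.

Muratov and Osipov [3] mapped out these regimes for the cubic model, combining simulations with the asymptotic theory of a single spot or stripe [4,5]. They concluded that the patterns are static and insensitive to the time scale of the inhibitor when $\alpha\gg\epsilon$ (KN systems). They assigned the range $\epsilon^2\lesssim\alpha\lesssim\epsilon$ to the systems in which static and dynamic patterns compete (K$\Omega$N systems). Muratov [6] later found by formal averaging that a hexagonal array of disks starts to pulsate only at $\alpha\sim\epsilon^{4/3}$. These calculations concern special shapes. They do not tell whether some other stable pattern, such as a labyrinth, begins to move much earlier.

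Rigorous results on oscillating walls are available in one dimension [7]. For general patterns, the skew-gradient structure identified by Yanagida [8] has led to stability criteria by Chen and Hu [9] and by Chen, Jimbo and Morita [10] (see also Ref. [11]). The best shape-independent condition known to us from this work reads $\alpha>1$ in the present notation.

Here we locate this border for all static patterns at once. We prove that $\alpha\gg\epsilon$ suffices and find the exact constant. We also show that the scale $\epsilon$ is relevant only near the Turing point, and that elsewhere no stable pattern does better than the exponent $4/3$ of Ref. [6].

Section II introduces the model. Section III states the results and reduces the upper bounds to an eigenvalue estimate. This estimate is proved in Sec. IV for fluctuations localized in the walls and in Sec. V for those in the bulk. Section VI constructs the pulsating stripes, and Sec. VII contains the conclusions.

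## II. THE MODEL

We consider the equations of Ref. [3],

$$\alpha\,\partial_t\theta=\epsilon^2\Delta\theta-\theta^3+\theta+\eta,\tag{1}$$

$$\partial_t\eta=\Delta\eta-\theta-\eta+A,\tag{2}$$

with periodic boundary conditions in any rectangle whose sides are at least 1. We take $|A|\le1$, the range in which Ref. [3] finds domains as $\epsilon\to0$. The equations are unchanged if $\theta$, $\eta$ and $A$ all change sign. The homogeneous state $\theta=A^{1/3}$ reaches the knee $\theta_0=-1/\sqrt3$, $\eta_0=2/(3\sqrt3)$ of the activator nullcline at $A_0=-1/(3\sqrt3)$. This is the limiting position of the Turing point.

By a pattern we mean any time-independent solution. The letters $C,c$ denote positive constants independent of $\epsilon$, the rectangle and the pattern. With $m=\max|\theta|$, the maximum principle gives $m^3-m\le\max|\eta|\le1+m$, so $|\theta|\le2$ and $|\Delta\eta|\le6$. By elliptic estimates, $\eta$ is bounded in $W^{2,4}$ on unit disks, and $\nabla\eta$ is bounded with modulus of continuity $Ch\ln(1/h)$ for $h\le1/2$.

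Fluctuations $(v,\psi)e^{\lambda t}$ of a pattern obey

$$\alpha\lambda v=-Hv+\psi,\qquad\lambda\psi=\Delta\psi-\psi-v,\tag{3}$$

where $H=-\epsilon^2\Delta+V$ and $V=3\theta^2-1$. For $\operatorname{Re}\lambda\ge0$ this is equivalent to

$$(H+\alpha\lambda+K_\lambda)v=0,\qquad K_\lambda=(1+\lambda-\Delta)^{-1}.\tag{4}$$

Write $K=K_0$. We call the pattern *statically stable* if

$$H+K\ge0.\tag{5}$$

This is the stability condition for an instantaneous inhibitor. If it fails, the lowest eigenvalue of the operator in Eq. (4) passes through zero at some real $\lambda>0$, and the pattern is unstable for every $\alpha$.

## III. THRESHOLDS OF THE DYNAMIC INSTABILITIES: RESULTS

Let $\alpha_c(\epsilon,A)$ be the supremum of those $\alpha$ for which some statically stable pattern, in some rectangle, has an eigenvalue with $\operatorname{Re}\lambda>0$. Put $\alpha_c=0$ if there is none. Above $\alpha_c$ the set of linearly stable patterns does not depend on $\alpha$. Let $\Lambda=\ln(1/\epsilon)$. We will prove three statements.

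*For every $\gamma>0$ there is $C_\gamma$ such that, for all small enough $\epsilon$,*

$$\alpha_c(\epsilon,A)\le C_\gamma\,\epsilon^{4/3}\Lambda^2\quad\text{whenever}\quad\big||A|-|A_0|\big|\ge\gamma.\tag{6}$$

*The exponent cannot be increased, since for all small $\epsilon$*

$$\alpha_c(\epsilon,0)\ge\epsilon^{4/3}/6.\tag{7}$$

*If all values of $A$ are allowed, then as $\epsilon\to0$*

$$\sup_{|A|\le1}\alpha_c(\epsilon,A)=(2+o(1))\,\epsilon.\tag{8}$$

The lower bound in Eq. (8) follows from the formulas of Ref. [3]. The homogeneous state with $V=-(2\epsilon-\epsilon^2)$ satisfies Eq. (5), and it is unstable to uniform fluctuations when $\alpha<2\epsilon-\epsilon^2$.

For the upper bounds, let $-\sigma$ be the lowest eigenvalue of $H$. *A statically stable pattern has no eigenvalue $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$ if $\alpha>\sigma$.* This is an argument of the usual skew-gradient type [8–10]. Equation (3) gives

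$$\alpha\lambda\|v\|^2+\bar\lambda\|\psi\|^2+(Hv,v)+\|\nabla\psi\|^2+\|\psi\|^2=0.$$

For nonreal $\lambda$ the imaginary part yields $\|\psi\|^2=\alpha\|v\|^2$, and the real part then yields

$$\operatorname{Re}\lambda\le-\tfrac12(1-\sigma/\alpha).\tag{9}$$

For real $\lambda>0$ we have $K_\lambda\ge K/(1+\lambda)$. By Eq. (5), the operator in Eq. (4) is therefore at least $\lambda[\alpha-\sigma/(1+\lambda)]>0$.

The trivial bound $\sigma\le1$ gives the known condition $\alpha>1$. Our task is to show that Eq. (5) alone bounds $\sigma$ by the right-hand sides of Eqs. (6) and (8). The standard spectral estimates for $H$ [12] presuppose a given smooth interface and do not apply here.

We argue along sequences of statically stable patterns with $\epsilon\to0$ and $\sigma>0$, passing to subsequences without comment. Let $\varphi>0$ solve $H\varphi=-\sigma\varphi$, with $\max\varphi=\varphi(x_*)=1$. At the maximum,

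$$V(x_*)\le-\sigma.\tag{10}$$

## IV. FLUCTUATIONS LOCALIZED IN THE DOMAIN WALLS

In this section we prove that *$\sigma=O(\epsilon^{4/3}\Lambda^2)$ if $x_*$ lies within $O(\epsilon)$ of a zero of $\theta$.* The difficulty is that many walls may lie close together. We will use the translation mode, which has opposite signs on neighboring walls, to cut one wall out of such a stack.

Extend the pattern periodically, and measure lengths and norms in the variable $y=x/\epsilon$. Then $H=-\Delta+V$. Put

$$U=\nabla\theta,\quad F=\nabla\eta,\quad Q(v)=\int(|\nabla v|^2+Vv^2),\quad\mu=(\epsilon^2\Lambda)^{2/3}.$$

We have $HU=F$, and by Sec. II

$$|F|\le C\epsilon,\qquad|F(y)-F(y')|\le C\mu^{3/2}(1+|y-y'|).\tag{11}$$

Split the Fourier series for $(Kv,v)$ at the original wave number $1/\epsilon$. Bound the low coefficients by the $L^1$ norm and the rest by Parseval's identity. Equation (5) then gives

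$$Q(v)\ge-C\mu^{3/2}\|v\|_1^2-\epsilon^2\|v\|_2^2\tag{12}$$

for $v$ supported in a disk of radius less than $1/(2\epsilon)$. We will also use the identity

$$Q(v)+\sigma\|v\|_2^2=\int\varphi^2|\nabla(v/\varphi)|^2.\tag{13}$$

**Local structure.** By Eq. (12), any local limit of translates of $\theta$ is a bounded stable solution of $-\Delta\theta+\theta^3-\theta=\text{const}$ in the plane. We use the following theorem [13]: a bounded stable solution of $\Delta u=f(u)$ in $\mathbb R^2$, with $f$ smooth, is either constant or a strictly monotone function of one Cartesian coordinate.

A monotone solution joins two critical points of the potential of equal height. For our cubic this forces the constant to vanish and the profile to be $\tanh(z/\sqrt2)$. Let $\Gamma=\{\theta=0\}$, $d=\operatorname{dist}(\cdot,\Gamma)$ and $n=U/|U|$. We obtain two facts.

(A) Uniformly in $y_0\in\Gamma$, we have $\eta(y_0)\to0$, and $\theta(y)-\tanh[n(y_0)\cdot(y-y_0)/\sqrt2]\to0$ in $C^2$ on disks of fixed radius about $y_0$.

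(B) At points where $d\to\infty$, we have $U\to0$, $\theta^3-\theta-\eta\to0$ and $\liminf V\ge0$.

Thus $\Gamma$ consists of disjoint smooth curves, and its length in a disk of radius $R\ge1$ is at most $CR^2$. By (A), (B) and Eq. (11), $V\ge1$ where $C\le d\le2c/\epsilon$. Comparison with the radial solution of $\Delta f=f$ in the disk $B(y,d(y)-C)$ gives

$$|U|\le C(e^{-d/2}+\epsilon),\qquad\varphi\le Ce^{-d/2}\qquad(d\le c/\epsilon).\tag{14}$$

**Cutting out a piece of one wall.** For $y\in\Gamma$, let $r(y)$ be the largest arc length within which $n$ stays $10^{-3}$-close to $n(y)$. By (A), $r\to\infty$ uniformly. Suppose that $y_0\in\Gamma$, $1\le\rho=O(\mu^{-1/2})$, and $r\ge10^4\rho$ on $\Gamma\cap B(y_0,10\rho)$.

Take $a=n(y_0)$ as the vertical direction, and consider the square of side $8\rho$ centered at $y_0$. In this square every tangent to $\Gamma$ makes an angle less than $10^{-2}$ with the horizontal, since otherwise two nearly straight arcs of $\Gamma$ would cross. Hence $\Gamma$ is covered there by disjoint graphs on which $n$ is within $1/50$ of $\pm a$. The signs alternate, because $\theta$ changes sign across each graph.

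Let $\Omega$ be the part of the square between the two graphs adjacent to the one through $y_0$. If a neighbor is missing, $\Omega$ extends to the side of the square. We use three pairs $G,g$:

(i) $G=\max\{b\cdot U:|b|=1,\ b\cdot a\ge\frac12\}$, with $g=n\cdot F-|U||\nabla n|^2$ where $a\cdot U>|U|/2$, and $g=|F|$ elsewhere.

(ii) $G=b\cdot U$ and $g=b\cdot F$, for a fixed unit vector $b$ with $b\cdot a\ge\frac15$.

(iii) $G=a\cdot U+\varphi/2$ and $g=a\cdot F-\sigma\varphi/2$.

In each case $HG\le g$ weakly. In (ii) and (iii) this is an equality. In (i), $G$ is a supremum of solutions of $Hf\le|F|$. Where $a\cdot U>|U|/2$ it equals $|U|$, and $H|U|=n\cdot F-|U||\nabla n|^2$. The use of $|U|$ goes back to Sternberg and Zumbrun [14].

By (A), $G<0$ on the adjacent graphs. Therefore $w=G_+1_\Omega$ is Lipschitz in the square. For Lipschitz $\zeta$ supported in $B(y_0,3\rho)$, testing $HG\le g$ with $\zeta^2w$ gives

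$$Q(\zeta w)\le\int\big(|\nabla\zeta|^2w^2+\zeta^2wg\big).\tag{15}$$

In $\Omega\cap B(y_0,3\rho)$, the distance $d$ is at least a constant times the vertical distance to the nearest of the three graphs. Equation (14) thus gives, for every $Z\ge0$,

$$\int_{B(y_0,3\rho)\cap\{d\ge Z\}}(w+w^2)\le C\rho\,(e^{-Z/4}+\epsilon\rho).\tag{16}$$

**Joining the pieces.** Let $Y(s)$, $s\in\mathbb R$, parametrize a component of $\Gamma$ by arc length, and let $z$ be the normal coordinate. Let $\bar n(s)$ be the average of $n$ over $|z|\le1$, so that $\bar n=n(Y)+o(1)$.

Suppose that $\rho\to\infty$, $\rho=O(\mu^{-1/2})$, the ratio $L/\rho\ge1$ is fixed, and $r\ge10^4\rho$ on $\Gamma\cap B(Y(0),20L)$. Let $\bar F$ be the maximum of $|F|$ in that disk, and put $\chi=(1-|s|/L)_+$. *Then*

$$c\int\chi^2|\bar n'|^2ds\le2\int\chi^2F\cdot n\,ds+E,\tag{17}$$

*and, for any unit vector $b$ with $b\cdot n\ge\frac15$ on $|s|\le2L$,*

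$$0\le2\int\chi^2(b\cdot F)(b\cdot n)\,ds+E.\tag{18}$$

*Here $E=C/L+C\mu^{3/2}L^2+o(1/L+\bar FL)$, and $c,C$ do not depend on $L/\rho$.*

To prove this, fix $Z\ge1$. Take functions $\xi_k(s)$ supported in $|s-k\rho|<\rho$, with $\sum\xi_k^2=1$ and $|\xi_k'|\le C/\rho$. For $|k|\rho<L+\rho$, let $w_k$ be the piece centered at $Y(k\rho)$, of type (i) for Eq. (17) and of type (ii) for Eq. (18). On the layer $|z|<Z$ around its central graph put $\zeta_k=\chi\xi_k$. Extend $\zeta_k$ to a bounded $C/\rho$-Lipschitz function supported in $B(Y(k\rho),3\rho)$. Our test function is

$$v=\Big(\sum_k\zeta_k^2w_k^2\Big)^{1/2}.$$

Almost everywhere $|\nabla v|^2\le\sum|\nabla(\zeta_kw_k)|^2$, and on $\{d<Z\}$ more is true. By (A), $w_k$ vanishes on the layers around the other graphs. On its own layer it equals a function $W$ independent of $k$, namely $|U|$ or $b\cdot U$. There $v=\chi W$, so

$$|\nabla v|^2=\sum|\nabla(\zeta_kw_k)|^2-\chi^2W^2\sum|\nabla\xi_k|^2,$$

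while $\sum|\nabla\zeta_k|^2=|\nabla\chi|^2+\chi^2\sum|\nabla\xi_k|^2$. If the arc covers a closed curve several times, each pass contributes separately and the displayed equality becomes "$\le$".

When Eq. (15) is summed over $k$, the terms with $\nabla\xi_k$ therefore cancel on the layer. Using Eq. (16) outside the layer, we get

$$Q(v)\le\int_{|s|<L,\ |z|<Z}\big(|\nabla\chi|^2W^2+\chi^2Wg\big)+CL(\rho^{-2}+\bar F)(e^{-Z/4}+\epsilon\rho).$$

The gradient term is at most $C/L$ by Eq. (14). In case (i), the term $-\chi^2|U|^2|\nabla n|^2$ contributes at most $-c\int\chi^2|\bar n'|^2ds$. In the terms containing $F$ we replace $F$ by its value on $\Gamma$ using Eq. (11), and we use

$$\int_{-Z}^ZU\,dz=2\tanh(Z/\sqrt2)\,n+o(1).$$

Finally, $\|v\|_1+\|v\|_2^2\le CL$ by Eq. (16), so Eq. (12) gives $Q(v)\ge-C\mu^{3/2}L^2$. Letting $\epsilon\to0$ and then $Z\to\infty$ proves Eqs. (17) and (18).

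**Straightness of the walls.** Put $\ell=(\mu+|F|)^{-1/2}$. *For small $\epsilon$,*

$$r\ge c\,\ell\quad\text{on }\Gamma.\tag{19}$$

As in curvature estimates for the scalar equation [15], we examine the worst point. Suppose that $\inf r/\ell\to0$. Choose $Y(0)$ where $r/\ell$ is at most twice its infimum, and denote the values there by $r_0,\ell_0$.

By Eq. (11), $\ell=(1+o(1))\ell_0$ within distance $O(r_0)$, and hence $r\ge r_0/3$ there. Apply Eq. (17) with $\rho=10^{-4}r_0/3$ and $L=Mr_0$, where $M\ge4$ is fixed. Both $\bar FL$ and $\mu^{3/2}L^2$ are $o(1/r_0)$, so

$$\int_{|s|\le2r_0}|\bar n'|^2ds\le\frac{C/M+o(1)}{r_0}.$$

Thus $n$ varies by at most $CM^{-1/2}+o(1)$ on $|s|\le2r_0$. For large $M$ this contradicts the definition of $r_0$.

**Walls in a strong inhibitor gradient.** *If $y_0\in\Gamma$, $R/\ell(y_0)\to\infty$ and $\mu^{3/2}\Lambda R=o(|F(y_0)|)$, then*

$$\operatorname{length}\big(\Gamma\cap B(y_0,R)\big)\le CR.\tag{20}$$

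Write $\ell=\ell(y_0)$. The hypotheses and Eq. (11) give $\mu\ell^2\to0$ and $R\le1/\epsilon$. They also give $F=(b_0+o(1))\ell^{-2}$ in $B(y_0,5\Lambda R)$, with a unit vector $b_0$. By Eq. (19) we may use Eqs. (17) and (18) on arcs centered in $B(y_0,4\Lambda R)$, with $\rho$ a small multiple of $\ell$. For $L$ any fixed multiple of $\ell$ with $L\ge\rho$, the error is $E=C/L+o(1/\ell)$.

We claim that, for a large fixed $M$ and $L=M\ell$, every such arc satisfies

$$\int\chi^2\,b_0\cdot n\,ds\ge\ell/M.\tag{21}$$

Suppose not. Then Eq. (17) gives $\int\chi^2|\bar n'|^2\le C/L$. Let $|s_0|\le0.8L$ and $M'\le M/20$. On $|s-s_0|\le2M'\ell$ the normal varies by at most $C(M'/M)^{1/2}+o(1)$, which is less than $1/10$ if $M/M'$ is large.

If $b_0\cdot n(s_0)<\frac12$, the unit vector $b$ along $n(s_0)-b_0$ has $b\cdot n(s_0)\ge\frac12$ and $b\cdot b_0\le-\frac12$. Equation (18), centered at $s_0$ and with $M'\ell$ in place of $L$, then reads

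$$0\le-cM'+C/M'+o(1).$$

Fix $M'$ so large that this is false, and then fix $M$. It follows that $b_0\cdot n\ge\frac12$ on $|s|\le0.8L$. The integral in Eq. (21) is then at least $L/4$, which contradicts our supposition.

Now multiply Eq. (21) by $\omega=e^{-|y-y_0|/R}$, evaluated at the center of the arc, and integrate over all centers on $\Gamma$. The centers outside $B(y_0,4\Lambda R)$ contribute $o(\ell)$, by the quadratic bound on length. Exchanging the two integrations gives

$$\frac\ell M\int_\Gamma\omega\le\frac{2L}3\int_\Gamma\omega\,b_0\cdot n+\frac{CL^2}R\int_\Gamma\omega+o(\ell).$$

The divergence theorem in $\{\theta>0\}$ bounds the first integral on the right by $\int|\nabla\omega|=2\pi R$. The second term can be absorbed, since $R\gg\ell$. This proves Eq. (20).

**The estimate of $\sigma$.** Suppose that the maximum of $\varphi$ lies within $O(1)$ of $y_0\in\Gamma$, and that

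$$\sigma\gg\mu\Lambda^{4/3}=\epsilon^{4/3}\Lambda^2.\tag{22}$$

By Harnack's inequality, $|\nabla\ln\varphi|\le C$ and $\varphi(y_0)\ge c$. There are two cases.

First let $|F(y_0)|\ge c\sigma$. Then Eq. (20) applies with $R=20\Lambda\sigma^{-1/2}$. Take

$$v=\varphi\,\big(e^{-\sqrt\sigma|y-y_0|/2}-\epsilon^2\big)_+.$$

This function is supported in $B(y_0,R/5)$ and has $\|v\|_2\ge c$. Equation (13) gives $Q(v)\le-(\sigma/3)\|v\|_2^2$.

By Eqs. (19) and (20), the part of the support where $d\le4\Lambda$ has area at most $C\Lambda R$. On the rest, $\varphi\le C\epsilon^2$ by Eq. (14). Hence $\|v\|_1^2\le C\Lambda R\|v\|_2^2$, and Eq. (12) yields

$$\sigma\le C\mu^{3/2}\Lambda^2\sigma^{-1/2}+3\epsilon^2,$$

contrary to Eq. (22).

Now let $F(y_0)=o(\sigma)$. By Eqs. (11) and (19), $F=o(\sigma)$ and $r\gg\sigma^{-1/2}$ within distance $O(\sigma^{-1/2})$ of $y_0$. We may therefore use a single piece of type (iii), with $\rho=M\sigma^{-1/2}$ and any fixed $M\ge4$. Take $0\le\zeta\le1$ with $\zeta=1$ on $B(y_0,2\rho)$ and $|\nabla\zeta|\le1/\rho$. Equations (15) and (16) give

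$$Q(\zeta w)\le\Big(\frac CM+o(1)\Big)\sqrt\sigma-\frac\sigma2\int\zeta^2w\varphi.\tag{23}$$

On the strip $\Sigma=\{|s|\le\sigma^{-1/2},\ |z|\le1\}$ about $y_0$ we have $c\le a\cdot U\le C$. Equations (13), (16) and (23) with $M=4$ imply

$$\int_\Sigma\Big|\nabla\ln\frac{a\cdot U}\varphi\Big|^2\le C\sqrt\sigma.$$

By the Cauchy–Schwarz inequality, the $z$-average of this logarithm varies by at most $C$ along $\Sigma$. With Harnack's inequality this gives $\varphi\ge c$ throughout $\Sigma$, where $c$ does not depend on $M$.

For large $M$, Eq. (23) now gives $Q(\zeta w)\le-c\sqrt\sigma$. But Eq. (12) gives $Q(\zeta w)\ge-C\mu^{3/2}\rho^2=-o(\sqrt\sigma)$. So Eq. (22) is impossible in both cases.

## V. FLUCTUATIONS IN THE BULK AND THE TURING POINT

We return to the variable $x$ and put $x_*=0$. It remains to consider the case in which the distance from $x_*$ to $\Gamma$ is much greater than $\epsilon$, or $\Gamma$ is empty. By (B) and Eq. (10), $V(0)\to0$. By symmetry we may assume that $(\theta,\eta)(0)\to(\theta_0,\eta_0)$.

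**Reduction to the Turing point.** *In this case*

$$A\to A_0,\qquad(\theta,\eta)\to(\theta_0,\eta_0)\ \text{locally uniformly in }\mathbb R^2.\tag{24}$$

Together with Sec. IV, this proves Eq. (6).

Let $A\to\bar A$ and $\eta\to\bar\eta$ in $C^1_{\rm loc}$. By (A), compact subsets of $\{\bar\eta\ne0\}$ are free of walls. By (B), on each component of this set $\theta$ converges locally uniformly to one stable branch $\bar\theta$ of $\bar\theta^3-\bar\theta=\bar\eta$. There $\Delta\bar\eta=\bar\theta^3-\bar A$.

Let $D$ be the component containing the origin. In $D$ we have $\bar\theta\le\theta_0$ and $0<\bar\eta\le\eta_0$. Since $\bar\eta$ has a maximum at the origin, $\bar A\ge\theta_0^3=A_0$. Hence $\bar\eta$ is superharmonic throughout $D$. If $D=\mathbb R^2$, Liouville's theorem makes $\bar\eta$ constant, and Eq. (24) follows.

Otherwise apply Hopf's lemma in the largest disk about the origin contained in $D$. It gives a point $x_1\in\partial D$ with $\nabla\bar\eta(x_1)\ne0$. Near $x_1$, a $C^1$ curve separates $D$ from a component $D'$ of $\{\bar\eta<0\}$.

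If $\bar\theta<0$ in $D'$, then $\bar\theta<-1$ and $\Delta\bar\eta<0$ there. The function $-\bar\eta\,1_{D'}$ would be bounded, subharmonic and nonconstant in the plane, which is impossible. Thus $\bar\theta+\operatorname{sign}\bar\eta\to0$ as $x\to x_1$.

We show that such a wall is unstable. Let $b$ be the direction of $\nabla\bar\eta(x_1)$. Put $v=\zeta\,\partial_b\theta$, where $\zeta=\zeta_0((x-x_1)/\rho)$ is a smooth radial bump. Then

$$(Hv,v)=\epsilon^2\int|\nabla\zeta|^2(\partial_b\theta)^2-\int\theta\,\partial_b\eta\,\partial_b\zeta^2-\int\theta\,\zeta^2\partial_b^2\eta.$$

Let $\epsilon\to0$ with $\rho$ small and fixed. The first term vanishes by (B) and dominated convergence. The second tends to $-c\rho+o(\rho)$, with $c>0$ proportional to $|\nabla\bar\eta(x_1)|$. The third is $O(\rho^{3/2})$ by the $W^{2,4}$ bound.

Writing $v=\partial_b(\zeta\theta)-\theta\,\partial_b\zeta$ and using the Sobolev embedding $W^{1,2}\subset L^8$, we also have

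$$(Kv,v)\le C\|\zeta\|_2^2+C\|\nabla\zeta\|_{8/7}^2=O(\rho^{3/2}).$$

For small $\rho$ this contradicts Eq. (5), and Eq. (24) is proved.

**Rigidity near the knee.** Put $u=\sqrt3(\theta-\theta_0)$, $p=\sqrt3(\eta-\eta_0)$ and $\delta=\sqrt3(A-A_0)$. Then

$$-\epsilon^2\Delta u=u^2+p-u^3/3,\qquad\Delta p=u+p-\delta,\qquad V=-2u+u^2.\tag{25}$$

By Eq. (10), $\sigma\le2u(0)$. To prove Eq. (8) it suffices to show that $u(0)\le(1+o(1))\epsilon$.

*Suppose that $\epsilon\le m\to0$, and that $|u|+|p|^{1/2}\le Cm$ in disks about points $x_\epsilon$ whose radii are much greater than $\epsilon/\sqrt m$. Then*

$$u(x_\epsilon)\le\epsilon+o(m),\qquad p(x_\epsilon)=-u(x_\epsilon)^2+o(m^2).\tag{26}$$

To see this, measure $x-x_\epsilon$, $u$ and $p$ in units of $\epsilon/\sqrt m$, $m$ and $m^2$. Let $\epsilon^2/m^2\to\beta$. The constant term in the rescaled equation for $p$ stays bounded, as integration against a bump function shows. In the limit we obtain a solution of

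$$-\Delta u=u^2+p,\qquad\Delta p=\beta u+\text{const}$$

in the plane, bounded with all its derivatives. Testing Eq. (5) with $v=\Delta h$ gives

$$\mathcal B_u(h)=\int\big(|\nabla\Delta h|^2-2u(\Delta h)^2+\beta|\nabla h|^2\big)\ge0\qquad(h\in C_c^\infty).$$

We must show that $u$ is a constant not exceeding $\sqrt\beta$.

If $\beta=0$, then $p$ is constant. Since $\Delta C_c^\infty$ is dense in $W^{1,2}(\mathbb R^2)$, $u$ is a stable solution of a scalar equation. Its cubic potential has no two critical points of equal height. By Ref. [13], $u$ is constant, and stability gives $u\le0$.

If $\beta>0$, let $(\tilde u,\tilde p)$ be any translate of $(u,p)$. Put $w=\tilde u-u$ and $h=(\tilde p-p)/\beta$. Then $\Delta h=w$, and

$$-\Delta w-2uw-\beta h=w^2,\qquad-\Delta w-2\tilde uw-\beta h=-w^2.\tag{27}$$

Adding these shows that $h$ solves the Euler equation of the form $\mathcal B=\mathcal B_u+\mathcal B_{\tilde u}$.

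As in planar Liouville theorems [13,16], take logarithmic cutoffs $\zeta_R$, equal to 1 on $B(0,R)$, with $\sum_{j=1}^3\int|\nabla^j\zeta_R|^2\to0$. For a differential operator $\mathcal D$,

$$(\mathcal D(\zeta h))^2-\mathcal Dh\;\mathcal D(\zeta^2h)=([\mathcal D,\zeta]h)^2-\mathcal Dh\;[[\mathcal D,\zeta],\zeta]h,$$

and the right-hand side is quadratic in the derivatives of $\zeta$. Hence $\mathcal B(\zeta_Rh)\to0$. Both summands of $\mathcal B$ are nonnegative, so $\mathcal B_u(\zeta_Rh)\to0$.

By the Cauchy–Schwarz inequality for $\mathcal B_u$, the function $h$ also solves the Euler equation of $\mathcal B_u$. By Eq. (27) this means $\Delta(w^2)=0$. Thus $w$ is constant, and it vanishes because $u$ is bounded. So $u$ is constant. Plane waves in $\mathcal B_u\ge0$ give $2u\le\min_k(k^2+\beta/k^2)=2\sqrt\beta$. This proves Eq. (26).

**The size of $u$.** Let $N=\max(|u|/2,|p|^{1/2})$ and $\delta_-=\max(-\delta,0)$. We claim that

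$$N=O(\epsilon+\delta_-)\quad\text{in }B(0,1).\tag{28}$$

Suppose instead that $N(x_0)\gg\epsilon+\delta_-$ at some $x_0\in B(0,1)$. Let $f=m_0+|x-x_0|^2/100$, with the least $m_0$ such that $N\le f$ on the closed disk $\bar B(x_0,1)$. At a point of contact $x_1$ put $m=f(x_1)$, so that $m\gg\epsilon+\delta_-$. By Eq. (24), $m\to0$ and $|x_1-x_0|\to0$.

Since $f\le2m$ within distance $\sqrt m\gg\epsilon/\sqrt m$ of $x_1$, Eq. (26) applies at $x_1$. It forces $p(x_1)=-m^2$ and $u(x_1)=-m+o(m)$. Now $p+f^2$ has a minimum at $x_1$, and so

$$-m-\delta+o(m)=\Delta p(x_1)\ge-\Delta(f^2)(x_1)\ge-0.16\,m.$$

This gives $\delta_-\ge0.8m$, a contradiction.

If $\delta_-=O(\epsilon)$, Eqs. (26) and (28) with $m=\epsilon$ give $u(0)\le(1+o(1))\epsilon$, as required.

Otherwise take $m=\delta_-\gg\epsilon$, and let $x_2$ maximize $p-m|x|^2/8$ on $\bar B(0,1)$. By Eq. (28), $x_2\to0$. There $\Delta p\le m/2$, so $u(x_2)\le-m/2+o(m)$. Equation (26) at $x_2$ gives

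$$p(0)\le p(x_2)\le-m^2/4+o(m^2).$$

Equation (26) at the origin then forces $u(0)<0$, contrary to $\sigma>0$. This completes the proof of Eq. (8).

## VI. PULSATIONS OF STABLE STRIPES

We now prove Eq. (7). Collective pulsations of stripes were derived formally in Ref. [6], and related static spectra were studied by Ren and Wei [17]. Here we need both the oscillatory instability and static stability against all two-dimensional fluctuations, for a diverging number of stripes.

**Construction.** Take $A=0$ and the unit square. Choose $P=(1+o(1))\epsilon^{1/3}$ with $1/P$ an even integer. Consider odd functions of one coordinate $x$ with $\theta(x+P)=-\theta(x)$. On this class $K$ has norm $O(P^2)$ in the maximum norm.

The profile $\tanh(x/\sqrt2\epsilon)$, flattened near $\pm P/2$, solves $\epsilon^2\theta''=\theta^3-\theta$ up to an exponentially small error. The linearization about it has a uniformly bounded inverse on this class, because the only bounded zero mode of the limiting operator is even. The contraction principle gives a pattern with $\eta=-K\theta$ and

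$$\theta=\tanh(x/\sqrt2\epsilon)+O(P^2)\qquad(|x|\le P/2).$$

Let $\phi>0$ be the $L^2$-normalized Neumann ground state of $-\epsilon^2\partial_x^2+V$ on $|x|<P/2$, extended by zero. It is even, so its eigenvalue is $-\sigma$. The limiting operator $-\partial_z^2+2-3\operatorname{sech}^2(z/\sqrt2)$ has spectrum $\{0,\frac32\}\cup[2,\infty)$. Hence $\sigma\to0$, the second Neumann eigenvalue exceeds 1, and

$$\phi\le C\epsilon^{-1/2}e^{-|x|/\epsilon},\qquad\nu:=\Big(\int\phi\Big)^2=(3\sqrt2+o(1))\,\epsilon.$$

**Static stability.** Decompose the fluctuations by the wave number $k\in2\pi\mathbb Z$ along the stripes and the Bloch number $q\in2\pi\mathbb Z$, taken modulo $2\pi/P$. Let $\Phi_q$ be the normalized sum $\sum_je^{iqjP}\phi(x-jP)$. Its Fourier weights at $q_j=q+2\pi j/P$ are $w_j=|\hat\phi(q_j)|^2/P\le\nu/P$. For $|q|\le\pi/P$ and fixed $j$ they equal $(1+o(1))\nu/P$. Define

$$S(q,t)=\big((t-\partial_x^2)^{-1}\Phi_q,\Phi_q\big)=\sum_j\frac{w_j}{t+q_j^2}.$$

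Summing the exponential Green's function over the cells gives the exact formula

$$S(q,t)=S_0(t)+\frac{\big(\int\phi\cosh\sqrt t\,x\big)^2}{2\sqrt t}\,\frac{\sinh\sqrt tP}{\cosh\sqrt tP-\cos qP},$$

with $S_0$ independent of $q$. Thus $S$ is smallest at $q_*=\pi/P$. Any other admissible $q$ differs from $q_*$ by at least $2\pi$, so

$$S(q,2)-S(q_*,2)\ge(\pi^2/4-o(1))\,\nu P^3.\tag{29}$$

At $q=q_*$ we have $\sum q_j^{-2}=P^2/4$ and $\sum q_j^{-4}=P^4/48$. Hence, for $t\ge1$,

$$S(q_*,1)=(1+o(1))\frac{\nu P}4,\qquad S(q_*,1)-S(q_*,t)\le(t-1)\frac{\nu P^3}{48}.\tag{30}$$

In the sector $(q,k)$, Neumann bracketing gives

$$H+K\ge1+T-(1+\sigma)\Pi,\qquad T=\epsilon^2k^2+(1+k^2-\partial_x^2)^{-1},$$

where $\Pi$ projects onto $\Phi_q$. The right-hand side is positive definite exactly when

$$J(q,k):=\big(T(1+T)^{-1}\Phi_q,\Phi_q\big)>\frac\sigma{1+\sigma}.\tag{31}$$

The sector $(q_*,0)$ contains the zero mode $\theta'$, and its second eigenvalue is at least 1. Hence $H+K\ge0$ there. Testing with $\Phi_{q_*}$, cut off near the ends of the cells, bounds $\sigma$ from above. The zero mode also shows that Eq. (31) fails in this sector, which bounds $\sigma$ from below. Since $J(q,0)=S(q,2)$, the two bounds are

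$$S(q_*,2)\le\sigma\le S(q_*,1)+O(e^{-cP/\epsilon}).\tag{32}$$

For $k=0$ and $q\ne q_*$, Eqs. (29) and (30) give $J\ge S(q_*,1)+\nu P^3>\sigma$. For $2\pi\le|k|<1/\epsilon$, we use $\nu P^3/48<0.09\,\epsilon^2$ to obtain

$$J\ge S(q,2+k^2)+\frac{\epsilon^2k^2}6\ge S(q_*,1)+\frac{\epsilon^2k^2}{20}>\sigma.$$

For $|k|\ge1/\epsilon$ we already have $H\ge0$, since $V\ge-1$. The stripes are therefore statically stable.

**The oscillatory instability.** Take $q=k=0$, and set

$$\alpha=\nu P/24,\qquad\omega=\sqrt{24}/P,\qquad\lambda=i\omega+z,\qquad|z-\tfrac32|\le1.$$

On the orthogonal complement of $\phi$ in one cell, the operator in Eq. (4) has real part at least 1. Eliminating that component shows that $\lambda$ is an eigenvalue whenever

$$\mathcal E(\lambda)=\alpha\lambda-\sigma+(K_\lambda\phi,\phi)-\varrho(\lambda)=0,$$

where $\varrho$ is analytic and $|\varrho|\le\|K_\lambda\phi\|^2$.

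By Eqs. (30) and (32), $\sigma=(6+o(1))\alpha$. Since $w_0=\nu/P=\alpha\omega^2$ and $\sum_{j\ne0}q_j^{-2}=P^2/12$, we have, uniformly in $z$,

$$(K_\lambda\phi,\phi)=\frac{\alpha\omega^2}{1+\lambda}+(2+o(1))\alpha=\alpha\,[-i\omega+3+z+o(1)],$$

$$\|K_\lambda\phi\|^2=(1+o(1))\,\alpha.$$

Therefore $|\mathcal E/\alpha-(2z-3)|\le1+o(1)$, whereas $|2z-3|=2$ on the boundary of the disk. By Rouché's theorem there is an eigenvalue with $\operatorname{Re}\lambda\ge\frac12$ and $\operatorname{Im}\lambda=\omega+O(1)$. As $\alpha=(\sqrt2/8+o(1))\epsilon^{4/3}$ and $\sqrt2/8>1/6$, Eq. (7) follows.

## VII. CONCLUSION

We have shown that static stability by itself limits how early the lag of the inhibitor can set a pattern in motion. Away from the Turing point, no stable spot, stripe, multidomain pattern or labyrinth can acquire a growing pulsating or traveling mode while $\alpha>C\epsilon^{4/3}\ln^2(1/\epsilon)$. For static patterns, the KN behavior described in Ref. [3] thus extends well into the range assigned there to K$\Omega$N systems. By Eq. (9), at $\alpha\sim\epsilon$ every oscillatory mode still decays at a rate of at least $\frac12-o(1)$. The scale $\alpha\sim\epsilon$ survives only near $A=\pm A_0$, where the homogeneous state attains the largest threshold to leading order.

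The results concern the linear stability of static patterns under periodic boundary conditions. They do not exclude dynamic attractors coexisting with these patterns, and they do not address the lower border $\alpha\sim\epsilon^2$. We have proved that the exponent $4/3$ is attained only for $A=0$, and we do not claim that the logarithm is necessary. The constants come from compactness arguments and are not explicit. There is thus no conflict with the simulations of Ref. [3] at $\epsilon=0.05$, where $\epsilon$ and $\epsilon^{4/3}$ differ by less than a factor of three.
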